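# Odd Schur polynomials and lower bounds in real osculating Schubert calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mukhin and Tarasov bounded the number of real solutions of an osculating Schubert problem from below by a coefficient in a product of Schur polynomials. We prove that the corresponding coefficient in anticommuting variables is also a lower bound, for every such problem. In an infinite family where the Mukhin–Tarasov bound is zero, the new bound grows factorially and is the exact minimum. For $\mathrm{Gr}(2,d)$ we show that the Mukhin–Tarasov bound is sharp if some real critical point has odd multiplicity. In the remaining case we refine both bounds and show that theirs can fail to be sharp by an arbitrarily large amount.

## 1. Introduction

Fix $n\ge2$. All partitions have at most $n$ parts. The *exponents* of $\lambda$ are $e_i(\lambda)=\lambda_i+n-i$. An $n$-dimensional space $W\subset\mathbb C[x]$ has *type $\lambda$ at $z$* if the orders of vanishing at $z$ of its nonzero elements are the exponents of $\lambda$. Let $X^\mu$ be the set of spaces whose nonzero elements have as degrees the exponents of $\mu$.

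A *problem* on $X^\mu$ consists of distinct marked points in $\mathbb C$ carrying partitions of total size $|\mu|$. Its *solutions* are the $W\in X^\mu$ with the prescribed types. They form the intersection of the osculating Schubert varieties in $\mathrm{Gr}(n,d)$, where the condition at $\infty$ is the complement of $\mu$ in the $n\times(d-n)$ rectangle.

A *real problem* has real points $z_1<\dots<z_r$ carrying $\lambda^1,\dots,\lambda^r$, and conjugate pairs $w_i,\bar w_i$ both carrying $\rho^i$, for $1\le i\le c$. We take $\operatorname{Im}w_i<0$. Let $N$ be the number of real solutions, counted with multiplicity.

### Known results

Let $S_\lambda$ be the Schur polynomial. Mukhin and Tarasov [MT] proved that
$$N\ge|q|,\qquad q=[S_\mu]\ \prod_{i=1}^c S_{\rho^i}(x_1^2,\dots,x_n^2)\prod_{j=1}^r S_{\lambda^j}(x_1,\dots,x_n).\tag{1}$$
They observed that all available data for $n=2$ match this bound. To my knowledge, (1) is still the best bound that applies to arbitrary partitions. The other bounds concern special problems.

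* If all conditions but at most two (counting $\infty$) are single boxes, there is the sign-imbalance bound of Eremenko–Gabrielov [EG] and Soprunova–Sottile [SS].
* If all partitions are self-conjugate, a congruence modulo 4 sometimes gives $N\ge2$ [HSZ].
* One family with single boxes and $\mu$ a hook is solved exactly in [HHS].
* Problems with doubled partitions have a cohomological bound [FM].

Levinson and Purbhoo [LP] realized $q$ as a topological degree for single boxes, sketched the general case, and proved sharpness in several single-box cases. Brazelton and Levinson [BL] unify the degrees of [EG] and [LP] for the Wronski map over general fields. Lu [Lu] proved an analogue of (1) for self-dual spaces.

### New results

Let $\mathcal O$ be the ring generated by $\xi_1,\dots,\xi_n$ with relations $\xi_i\xi_j=-\xi_j\xi_i$ for $i\ne j$. The squares $\xi_i^2$ are central. For a semistandard tableau $T$ with entries at most $n$, let $\xi_T$ be the product of the $\xi_i$ along its row word, read left to right and bottom row first. The *odd Schur polynomials* of Ellis, Khovanov and Lauda, in the form given in [El], are
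$$s_\lambda=\tau(\lambda)\sum_{T\text{ of shape }\lambda}\xi_T,\qquad \tau(\lambda)=(-1)^{\sum_{i<l}(\lambda_i-1)\lambda_l}.$$
The lexicographically leading term of $s_\lambda$ is $\pm\xi^\lambda$, where $\xi^\lambda=\xi_1^{\lambda_1}\cdots\xi_n^{\lambda_n}$. So the $s_\lambda$ are linearly independent.

**Theorem 1.** *For every real problem, the product below is an integer combination of odd Schur polynomials. Put*
$$q^{\rm odd}=[s_\mu]\ \prod_{i=1}^cS_{\rho^i}(\xi_1^2,\dots,\xi_n^2)\cdot s_{\lambda^1}s_{\lambda^2}\cdots s_{\lambda^r}.$$
*Then $q^{\rm odd}$ is the signed count of real solutions defined in Section 2, and*
$$N\ge\max\bigl(|q|,\ |q^{\rm odd}|\bigr).$$

This extends the sign-imbalance bound to arbitrary Schubert conditions. Unlike $q$, the number $q^{\rm odd}$ can depend on the order of the real points. For $c=0$ and $r=2$, the theorem identifies Ellis's odd Littlewood–Richardson coefficients with oriented intersection numbers.

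**Theorem 2.** *Let $m\ge2$, $n=3m$, and*
$$\mu=(3m,3m-2,\dots,m+2,\ m,m,\dots,2,2,1,1),$$
$$\alpha=(3m-2,3m-4,\dots,m,\ m-1,m-1,\dots,1,1,0,0).$$
*Consider the problem in $\mathrm{Gr}(3m,6m)$ with real conditions $\alpha,(3),(1,1,1)$ in this order and $2m-3$ conjugate pairs of single boxes. Then $q=0$, while*
$$\min N=|q^{\rm odd}|=\tfrac13\,m(5m-1)\,(2m-2)!.$$

Here and below, the minimum is over all positions of the marked points with the given order of the real ones.

For $n=2$, a solution $\langle f_1,f_2\rangle$ gives a rational function $f_1/f_2$. At a point of type $\lambda$ it has a critical point of multiplicity $\lambda_1-\lambda_2$, which we call the *weight* of $\lambda$. If all real points, including $\infty$, have even weight, a real solution $W$ restricts to a covering $\mathbb{RP}^1\to\mathbb{RP}^1$. Let $\delta(W)$ be its number of sheets. Put
$$u_a=y^a+y^{a-2}+\dots+y^{-a},\qquad u_{-1}=0,\qquad v_b=u_b+t\,u_{b-1}.$$
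The $v_b$, $b\ge0$, form a $\mathbb Z[t]$-basis of the Laurent polynomials invariant under $y\mapsto y^{-1}$.

**Theorem 3.** *Let $n=2$.*

(a) *If some $\lambda^j$ has odd weight, then $\min N=|q|$.*

(b) *Otherwise, let $\rho^i,\lambda^j,\mu$ have weights $a_i,2b_j,2b$, and put*
$$Q(t)=\sum_kQ_kt^k=[v_b]\ \prod_i u_{a_i}\prod_j v_{b_j}.$$
*Counted with multiplicity, at least $|Q_k|$ real solutions have $\delta=k+1$. Hence $N\ge\sum_k|Q_k|$. Moreover $q=Q(1)$ and $|q^{\rm odd}|=|Q(\sqrt{-1})|$.*

(c) *Let $r\ge4$ and $m=\binom{r-1}2$. Take $r$ real points of weight $2$, two conjugate pairs of weights $m+1$ and $m+r-2$, and $\mu$ of weight $0$. Then $q=0$, but $N\ge r(r-3)$.*

For $r=4$, part (c) concerns rational functions of degree 14. There (1) gives $0$, Theorem 1 gives $2$, and Theorem 3 gives $4$.

None of the special bounds listed above applies to the families in Theorems 2 and 3(c). I do not claim that the new bounds are always sharp. When all finite conditions are single boxes, Theorem 1 is just the combination of [MT] and [EG].

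### Results used

Besides (1) and basic properties of row insertion, we use two facts.

**(F1)** [EH1] The intersection of the closed Schubert varieties of a problem is finite and lies in the open Schubert cells. Its length is the coefficient of $S_\mu$ in the product of the Schur polynomials of all marked points.

The statement about open cells holds because the Wronskian of $W\in X^\mu$ has degree $|\mu|$ and vanishes to order $|\lambda|$ at a point of type $\lambda$. Since the Grassmannian is compact, the family of solutions is proper over the space of configurations of distinct marked points.

**(F2)** [MTV] If all marked points are real, all solutions are real and simple.

The configurations with a multiple solution therefore form a proper Zariski closed set. Real configurations with given $r,c$ are Zariski dense, so a generic real problem has only simple solutions.

## 2. The signed count

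A *gap* of $\lambda$ is a nonnegative integer that is not an exponent. Exactly $\lambda_i$ gaps lie below $e_i=e_i(\lambda)$. Each point of $X^\lambda$ has a unique basis
$$x^{e_i}+\sum_{\text{gaps }g<e_i}c_{ig}x^g\qquad(1\le i\le n).$$
Order the coordinates $c_{ig}$ by increasing $i$ and, for fixed $i$, by **decreasing** $g$. This identifies $X^\lambda$ with $\mathbb C^{|\lambda|}$ and orients $X^\lambda(\mathbb R)$.

Take $d$ large. A space $W\in\mathrm{Gr}(n,d)$ close to one of type $\lambda$ at $z$ has a unique *normalized basis*
$$(x-z)^{e_i}+\sum_{\text{all gaps }g}c_{ig}(x-z)^g .$$
On the open set where this basis exists, put
$$\pi_{\lambda,z}(W)=(c_{ig})_{g<e_i}\in X^\lambda=\mathbb C^{|\lambda|}.$$
The equations $\pi_{\lambda,z}=0$ are the standard equations of the Schubert cell. The real solutions of a real problem are thus the zeros of the partially defined map
$$\Phi=(\pi_{\rho^1,w_1},\dots,\pi_{\rho^c,w_c},\pi_{\lambda^1,z_1},\dots,\pi_{\lambda^r,z_r}):\ X^\mu(\mathbb R)\dashrightarrow\prod_i\mathbb C^{|\rho^i|}\times\prod_j\mathbb R^{|\lambda^j|}.$$
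Give the complex factors their complex orientation. They have even real dimension, so their position in the product does not matter.

Define $\operatorname{sgn}W$ as the local degree of $\Phi$ at a real solution $W$. For a simple solution it is the sign of the Jacobian. In general $|\operatorname{sgn}W|$ is at most the multiplicity of $W$, because the complexification of $\Phi$ defines the Schubert intersection.

The sum $\sum_W\operatorname{sgn}W$ does not change when the marked points move through real configurations. To see this, choose small disjoint balls around the real solutions. By properness, they contain all real solutions of nearby problems, and the degree of $\Phi$ on each ball is constant. The space of configurations with $z_1<\dots<z_r$ and distinct $w_i$ in the lower half-plane is connected.

Let $R$ be the free abelian group with basis $\sigma_\mu$, indexed by partitions. We have obtained well-defined elements
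$$Z(\rho^1,\dots,\rho^c;\lambda^1,\dots,\lambda^r)=\sum_\mu\ \sum_{\text{real solutions }W\in X^\mu}\operatorname{sgn}(W)\,\sigma_\mu\ \in R .$$

## 3. Gluing

The next lemma is an oriented form of the gluing of limit linear series [EH2]. Related degenerations are used in [LP].

Let $A$ and $B$ be sets of marked points, with $B$ and its partitions invariant under conjugation. Let $p\notin B$. An *inner* problem is a problem on some $X^\kappa$ with marked points $A$. We consider two cases.

(a) The point $p$ is real and $A$, with its partitions, is invariant under conjugation. Let $P_\epsilon$ be the problem on $X^\mu$ with marked points $(p+\epsilon A)\cup B$. The *outer* problems on $X^\mu$ have the points $B$ and a partition $\kappa$ at $p$.

(b) $\operatorname{Im}p<0$, and $P_\epsilon$ has marked points $(p+\epsilon A)\cup(\bar p+\epsilon\bar A)\cup B$. The outer problems have the points $B$ and partitions $\kappa,\kappa'$ at $p,\bar p$.

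In both cases $\kappa$ and $\kappa'$ range over partitions whose size is the total size carried by $A$.

**Lemma 4.** *Suppose all inner and outer solutions are simple. For small $\epsilon>0$, all solutions of $P_\epsilon$ are simple. Its real solutions $W_\epsilon$ correspond bijectively to the following triples $(\kappa,U,V)$.*

* *In case (a), $U$ is a real inner solution and $V$ is a real outer solution. Then $\operatorname{sgn}W_\epsilon=\operatorname{sgn}U\operatorname{sgn}V$.*
* *In case (b), $U$ is any inner solution and $V$ is a real outer solution with $\kappa'=\kappa$. Then $\operatorname{sgn}W_\epsilon=\operatorname{sgn}V$.*

*Proof.* (a) Write $\Phi_A,\Phi_B$ for the equations at the points of $A,B$. Fix complex inner and outer solutions $U,V$ for the same $\kappa$, and let $e_i=e_i(\kappa)$. Since $V$ is simple, $(\pi_{\kappa,p},\Phi_B)$ is a coordinate system on $X^\mu$ near $V$.

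For $Y=(y_{ig})\in X^\kappa$ near $U$, let $W(Y,\epsilon)$ be the point with $\Phi_B=0$ and $\pi_{\kappa,p}=(\epsilon^{e_i-g}y_{ig})$. Its normalized basis $f_i$ at $p$ satisfies
$$\epsilon^{-e_i}f_i(p+\epsilon x)=x^{e_i}+\sum_{g<e_i}y_{ig}x^g+\sum_{g>e_i}\epsilon^{g-e_i}c_{ig}(Y,\epsilon)\,x^g,\tag{2}$$
with $c_{ig}$ holomorphic. So the span $\widetilde W(Y,\epsilon)$ of the polynomials (2) extends holomorphically to $\epsilon=0$, where it equals $Y$.

Since $U$ is simple, the implicit function theorem gives a unique $Y(\epsilon)$ near $U$ with $\Phi_A(\widetilde W(Y(\epsilon),\epsilon))=0$. Then $W_\epsilon=W(Y(\epsilon),\epsilon)$ solves $P_\epsilon$. It tends to $V$, and its rescaling tends to $U$. Distinct triples therefore give distinct solutions.

By (F1), the number of triples equals the length of the intersection for $P_\epsilon$. Hence these are all the solutions, and they are simple. If $U,V$ are real, so is $W_\epsilon$, by uniqueness. The converse holds for small $\epsilon$ because limits of real spaces are real.

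The real system for $P_\epsilon$ is obtained from the outer system by replacing the block $\pi_{\kappa,p}$ with the blocks of $p+\epsilon A$. Use the outer system as coordinates, which contributes the sign $\operatorname{sgn}V$. The remaining Jacobian is that of the new blocks with respect to $\pi_{\kappa,p}$, along $\Phi_B=0$. Up to a power of $\epsilon$, it is the Jacobian of $Y\mapsto\Phi_A(\widetilde W(Y,\epsilon))$. This tends to the inner Jacobian at $U$.

(b) Make the same construction at $p$ and $\bar p$ simultaneously, with variables $Y,Y'$. The solutions correspond to tuples $(\kappa,\kappa',U,U',V)$. The real ones are those with $U'=\bar U$ and $V$ real. On the real locus $Y'=\bar Y$, the remaining Jacobian tends to the real Jacobian of the holomorphic map $\Phi_A$ at $U$, which is positive. ∎

Define a bilinear product on $R$ by $\sigma_\alpha\sigma_\beta=Z(\,;\alpha,\beta)$, and put $C_\rho=Z(\rho;\,)$. Let $\Lambda$ be the ring of symmetric polynomials in $n$ commuting variables.

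**Proposition 5.** *The ring $R$ is associative with unit $\sigma_\varnothing$. The map $S_\rho\mapsto C_\rho$ is a homomorphism from $\Lambda$ to the centre of $R$, and*
$$Z(\rho^1,\dots,\rho^c;\lambda^1,\dots,\lambda^r)=C_{\rho^1}\cdots C_{\rho^c}\,\sigma_{\lambda^1}\cdots\sigma_{\lambda^r}.\tag{3}$$

*Proof.* The map $\pi_{\lambda,0}$ is the identity on $X^\lambda$, so $Z(\,;\lambda)=\sigma_\lambda$. The empty partition imposes no equation, so $\sigma_\varnothing$ is a unit.

Apply Lemma 4 to generic inner and outer configurations. Colliding adjacent real points shows that both bracketings of $\sigma_\alpha\sigma_\beta\sigma_\gamma$ equal $Z(\,;\alpha,\beta,\gamma)$. It also proves (3) for $c=0$.

Next shrink a conjugate pair to a real point $p$. This inserts the factor $C_\rho$ at the position of $p$ among the $z_j$. That position is arbitrary, which proves centrality and (3).

Finally collide $w_1$ with $w_2$. Case (b) and (F1) give $C_\rho C_{\rho'}=\sum_\kappa c_{\rho\rho'}^\kappa C_\kappa$, with the ordinary Littlewood–Richardson coefficients. ∎

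## 4. A signed Pieri rule

Write $\sigma_k$ for $\sigma_{(k)}$.

**Proposition 6.** *We have*
$$\sigma_\alpha\sigma_k=\sum_\mu(-1)^{\sum_{i<l}k_i\mu_l}\,\sigma_\mu,\qquad k_i=\mu_i-\alpha_i,\tag{4}$$
*where $\mu/\alpha$ runs over horizontal strips of size $k$.*

*Proof.* Put $\alpha$ at $0$ and $(k)$ at $1$. By (F1) and the classical Pieri rule, there is one simple solution for each such $\mu$, and none for other $\mu$.

*The solution.* Let $a_i=e_i(\alpha)$ and $b_i=e_i(\mu)=a_i+k_i$. The integer intervals $I_i=[a_i,b_i]$ are disjoint. Their union $I$ has $n+k$ elements. Put $y=x-1$ and
$$F=\sum_{s\in I}\frac{x^s}{\prod_{s'\in I\setminus\{s\}}(s-s')}.$$
The coefficient of $y^j$ in $F$ is the divided difference of $s\mapsto\binom sj$ on $I$. Hence $F=y^{n+k-1}/(n+k-1)!+\text{higher terms}$.

Write $F=\sum_i\theta_if_i$ with $f_i$ monic and supported on $I_i$. Then $W=\langle f_1,\dots,f_n\rangle$ lies in $X^\mu$, has type $\alpha$ at $0$, and contains $F$. So $W$ is the solution.

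Let $\ell_i$ be the coefficient of $x^{a_i}$ in $f_i$. The coefficients of $F$ alternate in sign along $I$, so
$$\operatorname{sign}\ell_i=(-1)^{k_i},\qquad \operatorname{sign}\theta_l=(-1)^{\sum_{i<l}(k_i+1)}.\tag{5}$$

*Reordering.* The coordinates of $X^\mu$ in row $i$ are $k_i$ *upper* coordinates, the coefficients of $x^{b_i-1},\dots,x^{a_i}$, followed by $\alpha_i$ *lower* coordinates. Moving all lower coordinates in front of all upper ones has sign
$$(-1)^{\sum_{i\le l}k_i\alpha_l}.\tag{6}$$
Varying the upper coordinates preserves the type at $0$. So the Jacobian matrix is block triangular, and it remains to find the signs of its two diagonal blocks.

*The lower block.* The normalized basis at $0$ is $f_i/\ell_i$. For a variation $\dot f_i$ of the lower coordinates, row $i$ of $d\pi_{\alpha,0}$ is $\dot f_i/\ell_i$, reduced modulo the $f_l$ with $l>i$ and written in the monomials at the gaps of $\alpha$.

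On $I_l$, this reduction expresses $x^{b_l-1},\dots,x^{a_l}$ in terms of $x^{b_l},\dots,x^{a_l+1}$. Its determinant is $(-1)^{k_l}/\ell_l$, which is positive. Monomials outside $I$ are unchanged. The sign of the lower block is therefore that of $\prod_i\ell_i^{-\alpha_i}$, namely
$$(-1)^{\sum_ik_i\alpha_i}.\tag{7}$$

*The upper block.* Let $L$ be the real span of the $x^s$, $s\in I$, and regard $W$ as a real subspace of $L$. Taylor expansion identifies $L$ with $\mathbb R[y]/(y^{n+k})$. Order both monomial bases by decreasing exponent. The determinant of this identification is a positive multiple of a Vandermonde determinant, so the orientations agree.

Up to a positive factor, $d\pi_{(k),1}$ sends an upper variation $(\dot f_i)$ to the class of $\sum\theta_i\dot f_i$ in $L/W$, written in the basis $y^{n+k-2},\dots,y^{n-1}$. Put
$$M_i=x^{b_i-1}\wedge\dots\wedge x^{a_i},\qquad M=y^{n+k-2}\wedge\dots\wedge y^{n-1}.$$

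Choose $g_j=y^j+\text{higher terms}$ in $W$, for $0\le j\le n-2$. The bases $(f_1,\dots,f_n)$ and $(F,g_{n-2},\dots,g_0)$ orient $W$ in the same way. Indeed, with derivatives listed in decreasing order, both Wronskians are positive multiples of $x^{|\alpha|}y^k$. For the first basis, look at the leading coefficient in $x$. For the second, look at the lowest coefficient in $y$.

Both $f_1\wedge M_1\wedge\dots\wedge f_n\wedge M_n$ and $F\wedge M\wedge g_{n-2}\wedge\dots\wedge g_0$ are positive in $\bigwedge^{n+k}L$. Move the factors $M_l$ and $M$ to the front. It follows that, in $\bigwedge^k(L/W)$, the product $M_1\wedge\dots\wedge M_n$ is a positive multiple of $(-1)^{\sum_l(l-1)k_l}M$. Multiplying by $\prod_l\theta_l^{k_l}$ and using (5), we find that the upper block has sign
$$(-1)^{\sum_{i<l}k_ik_l}.\tag{8}$$

The product of (6), (7) and (8) is the sign in (4). ∎

We will also use (4) in the following form.

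**Word rule.** Right multiplication by $\sigma_k$ adds $k$ boxes one at a time, in rows $i_1\ge\dots\ge i_k$, in all possible ways. The sign of each term is given by $\xi^\alpha\xi_{i_1}\cdots\xi_{i_k}=\pm\xi^\mu$.

By inclusion–exclusion, the elements $\sigma_1^2-\sigma_2$ and $\sigma_1^3-\sigma_2\sigma_1-\sigma_1\sigma_2+\sigma_3$ act by the same rule with strictly increasing rows. Applying them to $\sigma_\varnothing$ shows that they equal $\sigma_{(1,1)}$ and $\sigma_{(1,1,1)}$.

The element $\sigma_1^2$ adds only dominoes, since the two orders of adding nonadjacent boxes cancel. Also, $[\sigma_\mu]\sigma_\alpha\sigma_1^k$ is, up to an overall sign, the sum of the signs of the standard tableaux of shape $\mu/\alpha$. This is the sign-imbalance of [EG, SS].

## 5. Proof of Theorem 1

**Step 1. The additive map $\iota:R\to\mathcal O$, $\sigma_\lambda\mapsto s_\lambda$, is a ring embedding.**

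The $s_\lambda$ satisfy (4). This is Ellis's odd Pieri rule [El, §3.2], and we recall the argument.

Row insertion gives a bijection from pairs consisting of a tableau of shape $\alpha$ and a weakly increasing word of length $k$ to tableaux of the shapes $\mu$ in (4). The new boxes appear from left to right [Fu, §1.1]. Bumping through a row of length $h$ changes the row word by $h-1$ transpositions of adjacent distinct letters. When a box is created in row $l$, each row $i<l$ still has length $\alpha_i$. So the total sign is $(-1)^{\sum_{i<l}(\alpha_i-1)k_l}$. Multiplying by $\tau(\alpha)\tau(\mu)$ gives the sign in (4).

Thus $\iota(a\sigma_k)=\iota(a)s_{(k)}$ for all $a\in R$. By (4), the product $\sigma_{\lambda_1}\cdots\sigma_{\lambda_n}$ equals $\pm\sigma_\lambda$ plus terms higher in dominance order. Hence the $\sigma_k$ generate $R$, and $\iota$ is multiplicative. It is injective because the $s_\lambda$ are independent.

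**Step 2. The coefficient of $\sigma_{(2^j)}$ in $C_{(1^j)}$ is $1$, and $C_{(1)}=\sigma_1^2$.**

A point of $X^{(2^j)}$ is spanned by the polynomials of degree less than $n-j$ together with
$$f_i=x^{n+2-i}+a_ix^{n-j+1}+b_ix^{n-j}\qquad(1\le i\le j).$$
By (F1) there is exactly one solution, and it is therefore real. Near it, $\pi_{(1^j),w}$ is an invertible complex matrix times the vector $(f_i^{(n-j)}(w))_{i\le j}$. The real linear map $(a,b)\mapsto aw+b$ has determinant $-\operatorname{Im}w>0$. So the sign is $+1$.

Since $\sigma_1^2=\sigma_2+\sigma_{(1,1)}$, the difference $C_{(1)}-\sigma_1^2$ is a multiple of $\sigma_1^2-\sigma_2$. It commutes with $\sigma_1$ by Proposition 5. But (4) gives $\sigma_2\sigma_1-\sigma_1\sigma_2=2\sigma_{(2,1)}\neq0$. Hence the difference is zero.

**Step 3. We have $\iota(C_\rho)=S_\rho(\xi_1^2,\dots,\xi_n^2)$.**

Both sides define ring homomorphisms $\Lambda\to\mathcal O$. They agree after setting $\xi_3=\dots=\xi_n=0$, as we check on the generators $S_{(1^j)}$.

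* For $j=1$, Step 2 gives $(\xi_1+\xi_2)^2=\xi_1^2+\xi_2^2$.
* For $j=2$, the only shape in $C_{(1,1)}$ with at most two rows is $(2,2)$, and $s_{(2,2)}(\xi_1,\xi_2)=\xi_1^2\xi_2^2$.
* For $j\ge3$, both sides vanish, since every shape in $C_{(1^j)}$ has at least three rows.

This specialization is injective on the span $\mathcal T$ of the $s_\mu$ with at most two rows. By (F1), $\iota(C_{(k)})\in\mathcal T$. The $S_{(k)}$ generate $\Lambda$, so it suffices to show that $S_{(k)}(\xi_1^2,\dots,\xi_n^2)\in\mathcal T$.

As formal series,
$$\sum_js_{(j)}=(1-\xi_1)^{-1}\cdots(1-\xi_n)^{-1},\qquad
\sum_j(-1)^{\binom{j+1}2}s_{(j)}=\frac{1-\xi_n}{1+\xi_n^2}\cdots\frac{1-\xi_1}{1+\xi_1^2}.$$
For the second identity, reverse the order of the factors in $\xi_1^{j_1}\cdots\xi_n^{j_n}$ and use
$$\binom{j+1}2=\sum_i\binom{j_i+1}2+\sum_{i<l}j_ij_l,\qquad j=\sum_i j_i.$$
The product of the two series telescopes to $\prod_i(1+\xi_i^2)^{-1}$. In degree $2k$ this reads
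$$(-1)^kS_{(k)}(\xi_1^2,\dots,\xi_n^2)=\sum_{j=0}^{2k}(-1)^{\binom{j+1}2}s_{(2k-j)}s_{(j)}.$$
The right side lies in $\mathcal T$ by the Pieri rule.

**Conclusion.** Applying $\iota$ to (3) gives $\sum_W\operatorname{sgn}W=q^{\rm odd}$. Hence $N\ge|q^{\rm odd}|$. Together with (1), this proves Theorem 1. ∎

## 6. Sharpness

We use symmetric configurations, in the spirit of [P].

**Lemma 7.** *If all marked points lie on the imaginary axis, all solutions are simple. A solution is real if and only if it is spanned by even and odd polynomials.*

*Proof.* Apply (F2) after the substitution $x\mapsto\sqrt{-1}\,x$. Every solution is then simple and invariant under $f(x)\mapsto\bar f(-x)$. So it is invariant under $f\mapsto\bar f$ exactly when it is invariant under $f(x)\mapsto f(-x)$. ∎

### Proof of Theorem 2

The partitions $\alpha$ and $\mu$ are self-conjugate. The skew shape $\mu/\alpha$ consists of $m$ horizontal and $m$ vertical dominoes, no two of which share a row or a column. Put $c=2m-3$.

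*The value of $q$.* In the ring of symmetric functions, $q=\langle S_\alpha S_{(3)}S_{(1,1,1)}p_2^c,\,S_\mu\rangle$, where $p_2=\sum x_i^2$. The standard involution transposes partitions and sends $p_2$ to $-p_2$. Since $c$ is odd, $q=-q$, so $q=0$.

*The value of $q^{\rm odd}$.* We have
$$q^{\rm odd}=[\sigma_\mu]\ \sigma_\alpha(\sigma_1^2)^c\sigma_3\sigma_{(1,1,1)}.$$
By the word rule, this is a signed count of chains from $\alpha$ to $\mu$. A chain adds $c$ whole dominoes, then a horizontal strip of size 3, then a vertical strip of size 3.

There are two possibilities for the last three dominoes. Either all three are split between the strips, or one is split, one lies in the horizontal strip and one lies in the vertical strip. The number of chains is therefore
$$c!\left[\binom{2m}3+m^2(2m-2)\right]=\tfrac13m(5m-1)(2m-2)!.\tag{9}$$

Attach the monomial $\xi_i^2$ to a horizontal domino in row $i$, and $\xi_i\xi_{i+1}$ to a vertical domino in rows $i,i+1$. Each such monomial commutes with the variables of all other dominoes.

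The row indices decrease weakly along the horizontal strip and increase along the vertical strip. So, in the word of a chain, the pairs of letters belonging to the same domino are noncrossing. In a vertical domino the upper box comes first. Removing innermost pairs one at a time shows that every word equals the product of all $2m$ domino monomials. All chains thus have the same sign, and $|q^{\rm odd}|$ equals (9).

*The bound is attained.* Consider the problem on $X^\gamma$ with $\beta$ at $0$ and single boxes at $\pm\sqrt{-1}$. By Lemma 7, a real solution is the direct sum of its even and odd parts. In each part, the sorted degrees exceed the sorted orders at $0$ by nonnegative even integers. These differences add up to $2$ in total. So the exponents of $\gamma$ arise from those of $\beta$ by raising one exponent by $2$, which means that $\gamma/\beta$ is a domino. Conversely, for a domino there is exactly one solution, and it is real.

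Now start with $\alpha$ at $0$. Repeatedly shrink the current configuration towards $0$ and add new points. First add a pair of boxes at $\pm\sqrt{-1}$, $c$ times. Then add $(3)$ at $1$, and finally $(1,1,1)$ at $1$. Lemma 4(a) applies at each stage, by induction, Lemma 7 and (F2). The real solutions of the final problem are simple and correspond bijectively to the chains counted in (9). ∎

### A sharpness criterion for the Mukhin–Tarasov bound

Theorem 3(a) is the case $n=2$ of the following statement.

**Proposition 8.** *For any $n$, if all exponents of some $\lambda^j$ have the same parity, then $\min N=q$.*

*Proof.* Put $\lambda=\lambda^j$ and write $e_i(\lambda)=2e_i(\lambda^\flat)+\eta$, with $\eta\in\{0,1\}$. Take as inner configuration $\lambda$ at $0$ together with all the conjugate pairs, placed on the imaginary axis.

By Lemma 7, its real solutions are exactly the spaces $\{x^\eta f(x^2):f\in W^\flat\}$, where $W^\flat$ solves a problem with $\lambda^\flat$ at $0$ and $\rho^i$ at the real points $w_i^2$. We also have
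$$\det\bigl(x_l^{e_i(\lambda)}\bigr)=(x_1\cdots x_n)^\eta\det\bigl(x_l^{2e_i(\lambda^\flat)}\bigr).$$
By (F1), (F2) and the bialternant formula, the number of real inner solutions in $X^\kappa$ is therefore
$$[S_\kappa]\ S_\lambda\prod_iS_{\rho^i}(x_1^2,\dots,x_n^2).$$
Glue this configuration in at $z_j$. All outer solutions are real and simple by (F2). By Lemma 4(a), the glued problem has exactly $q$ real solutions. By (1), this is the minimum. ∎

## 7. Proof of Theorem 3(b) and (c)

Let $n=2$ and let all $\lambda^j$ have even weight. Then $\mu$ has even weight, and so does every $\kappa$ in Lemma 4(a).

After the common factor at the marked points is cancelled, the numerator and denominator of $f_1/f_2$ are coprime, and the degree of this function is fixed by the partitions. So it varies continuously, as a map of the sphere, in families of solutions. Hence $\delta$ is locally constant. The argument of Section 2 shows that
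$$Z_t=\sum_\mu\sum_W\operatorname{sgn}(W)\,t^{\delta(W)-1}\sigma_\mu$$
does not depend on the positions of the marked points.

**Gluing.** In Lemma 4(b), the rational functions of $W_\epsilon$ converge to that of $V$ uniformly on $\mathbb{RP}^1$. So $\delta(W_\epsilon)=\delta(V)$. In Lemma 4(a), we claim that
$$\delta(W_\epsilon)-1=(\delta(U)-1)+(\delta(V)-1).\tag{10}$$

Let $f_1,f_2$ be the normalized basis of $W_\epsilon$ at $p$, and let $\psi_\epsilon=f_1/f_2$. Let $\psi_V$ be the ratio of the limits of $f_1,f_2$, and let $\psi_U$ be the ratio of the limits of the polynomials (2).

Exactly $\kappa_2$ zeros of $f_2$ tend to $p$. By (2), after rescaling they tend to the $\kappa_2$ zeros of the second basis vector of $U$. Now cancel the common factors at the marked points. Each pole of $\psi_\epsilon$ tends either to a pole of $\psi_V$, which is different from $p$, or after rescaling to a finite pole of $\psi_U$.

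Near each limiting pole, $1/\psi_\epsilon$ converges uniformly, after rescaling in the second case. A real limiting pole has odd order. So $1/\psi_\epsilon$ changes sign near it and, being strictly monotone, has exactly one real zero there. The function $\psi_V$ has $\delta(V)$ distinct poles on $\mathbb{RP}^1$, and $\psi_U$ has $\delta(U)-1$ distinct finite real poles. This proves (10).

The proof of Proposition 5 now applies to $Z_t$. It gives an associative $\mathbb Z[t]$-algebra $R_t$ with basis the $\sigma_\lambda$ of even weight. It also gives a homomorphism $S_\rho\mapsto C_\rho$ into the centre of $R_t$, and formula (3) for $Z_t$.

**The algebra $R_t$.** Put $D=\sigma_{(1,1)}$. We have
$$\sigma_\alpha D=(-1)^{\alpha_2}\sigma_{\alpha+(1,1)},\qquad C_{(1)}=\sigma_2+tD,\qquad C_{(1,1)}=\sigma_{(2,2)},\tag{11}$$
$$\sigma_\alpha\sigma_2=\begin{cases}\sigma_{\alpha+(2,0)}-t\,\sigma_\alpha D+\sigma_{\alpha+(0,2)},&\alpha_1>\alpha_2,\\ \sigma_{\alpha+(2,0)},&\alpha_1=\alpha_2.\end{cases}\tag{12}$$
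Each term comes from a single solution, whose sign was found in Sections 4 and 5. It remains to check the powers of $t$. For $\deg f_1>\deg f_2$, the exponent of $t$ is the number of distinct finite real poles of $f_1/f_2$.

In (11), every such function is a polynomial, except for the term $D$ of $C_{(1)}$, which has one real pole. In (12), the finite poles are the $k_2$ nonzero roots of the polynomial $f_2$ from Proposition 6. The cases $k_2=0,1$ are immediate. For $k_2=2$, put $h=\alpha_1-\alpha_2+1\ge3$. The poles are the roots of
$$\frac1h-\frac{2x}{h-1}+\frac{x^2}{h-2},$$
which has negative discriminant. This proves (11) and (12).

**Proof of (b).** Let $\mathrm i=\sqrt{-1}$. Define an additive map $\chi:R_t\to\mathbb C[t,y^{\pm1}]$ by
$$\chi(t^k\sigma_\alpha)=(\mathrm it)^k\,\zeta_\alpha\,v_{(\alpha_1-\alpha_2)/2},$$
where $\zeta_\alpha=1$ if $\alpha_2$ is even and $\zeta_\alpha=\mathrm i$ if $\alpha_2$ is odd.

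For $b\ge1$ we have $v_bv_1=v_{b+1}+tv_b+v_{b-1}$. So (11) and (12) give $\chi(aD)=\mathrm i\chi(a)$ and $\chi(a\sigma_2)=\chi(a)v_1$ for all $a\in R_t$. The elements $t,D,\sigma_2$ generate $R_t$, so $\chi$ is a ring homomorphism.

Further, $\chi(C_{(1)})=y+y^{-1}$ and $\chi(C_{(1,1)})=1$. Hence $\chi(C_\rho)=S_\rho(y,y^{-1})=u_{\rho_1-\rho_2}$.

A partition with at most two parts is determined by its size and weight. Applying $\chi$ to (3) and taking the coefficient of $v_b$ therefore gives
$$\sum_W\operatorname{sgn}(W)(\mathrm it)^{\delta(W)-1}=\zeta\,Q(t),$$
where $\zeta$ is a fourth root of unity. Comparing coefficients of $t^k$ proves the bound. Setting $t=-\mathrm i$ gives $|q^{\rm odd}|=|Q(\mathrm i)|$.

Finally put $t=1$ and $y=x^2$. Then $v_b=S_{(2b)}(x,x^{-1})$ and $u_a=S_{(a)}(x^2,x^{-2})$, so $Q(1)=q$. ∎

**Proof of (c).** Put $G_r(a)=[v_0]\,u_av_1^r$. Since $u_a=\sum_{b\le a}(-t)^{a-b}v_b$, we have $G_0(a)=(-t)^a$ for $a\ge0$. Also $G_r(-1)=0$, and
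$$G_{r+1}(a)=G_r(a+1)+tG_r(a)+G_r(a-1)\qquad(a\ge0).$$
Induction on $r$ gives $G_r(a)=(-t)^{a-r}$ for $a\ge r$. It also gives
$$G_r(r-1)=0,\qquad G_r(r-2)=r-1,\qquad G_r(r-3)=\tbinom{r-1}2\,t,$$
whenever the argument is at least $-1$.

Since $u_{m+1}u_{m+r-2}=u_{r-3}+u_{r-1}+\dots+u_{r+2m-1}$, we obtain
$$Q(t)=mt-(t+t^3+\dots+t^{2m-1}).$$
Thus $q=Q(1)=0$, while $\sum_k|Q_k|=2m-2=r(r-3)$. ∎
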